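# Markovian Search with Ex-Ante Constraints: A Short Proof via the Ratio Form of the Index

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aminian, Manshadi and Niazadeh proved that Pandora's box problem with multiple selections and an ex-ante affine constraint is solved exactly by a lottery between two index policies, which differ only in an explicit tie-breaking rule. We give a short proof that uses no outside theorem. A reservation value is a maximum of finitely many affine functions of the Lagrange multiplier, and the tie-breaking scores are its one-sided slopes. This observation replaces the nested case analysis of the original proof and also covers value-specific constraints. For general Markovian search with convex constraints, we obtain the same authors' approximation guarantee from a single loop. It uses $O(\varepsilon^{-2}\delta^{-2})$ index policies instead of $O(\varepsilon^{-4}\delta^{-4})$.

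## 1. Introduction

An employer who interviews candidates one at a time must decide whom to see next, whom to hire and when to stop. Without side conditions, a classical index rule answers all three questions (Weitzman 1979). An employer who hires repeatedly may also have to meet a target on average, such as parity between two groups, a quota of interviews or a budget.

Aminian, Manshadi and Niazadeh (2025), henceforth AMN, showed that index rules survive such *ex-ante* constraints. A Lagrange multiplier adjusts the values and costs, but the right multiplier typically creates ties, and feasibility depends on how they are broken. AMN found two explicit tie-breaking rules that always suffice. Verifying these rules takes up most of their proof, which prompts our question:

> *Is there a single formula from which the tie-breaking rules, and their correctness, can be read off?*

**Basic Model: Pandora's Box (Section 2).** Our main target is AMN's Theorem 1, the optimality of their Randomized Dual-adjusted Index Policy (RDIP). We prove it for the same policy under the same hypotheses. We keep their idea of perturbing the optimal multiplier, but we write the index as an explicit maximum of ratios instead of the root of an equation. The two proofs compare as follows.

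| Step | AMN | Here |
|---|---|---|
| Unconstrained optimality | Imported from earlier work | Proved from identity (3) |
| Identifying the scores | Implicit differentiation and a nested case analysis of two coupled runs | Read off from formula (5) |
| Signs of the slacks | Envelope theorem and analysis of the dual's linear pieces | One inequality |
| Value-specific constraints | A separate perturbation analysis | Formula (5) again |

**General Model: Joint Markov Scheduling (Section 3).** AMN's Theorem 2 gives an approximation scheme for multistage search under convex constraints. It uses a reduction that collapses states, Fenchel conjugates and two nested learning loops. We prove the same guarantee, with a better rate, for a simpler algorithm that needs none of these. That algorithm adapts a method of Asgari and Neely (2022).

Further related work, including the origin of each ingredient, is discussed in Appendix A.

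## 2. Pandora's Box with an Affine Constraint

### 2.1. Setting and Notation

There are $n$ boxes. Box $i$ has an opening cost $c_i$ and a value $v_i$ with finite support $\mathcal V_i$. Values are independent, and both values and costs may have any sign. At each step a policy opens a box, selects an opened box, or stops. The search also ends after $k\ge1$ selections. Postponing all selections to the end gives an equivalent model.

Let $I_i$ and $A_i$ indicate that box $i$ is opened and selected, respectively. Given coefficients $\theta_i^S,\theta_i^I,b$, the *utility* and *slack* of a possibly randomized policy $\pi$ are

$$U(\pi)=\mathbb E\sum_i (v_iA_i-c_iI_i),\qquad \Delta(\pi)=b-\mathbb E\sum_i(\theta_i^SA_i+\theta_i^II_i).$$

The problem is to maximize $U(\pi)$ subject to $\Delta(\pi)=0$. As in AMN, we assume it is feasible. Remark 1 covers an inequality constraint.

The *index* $\sigma_i$ is $+\infty$ if $c_i<0$. Otherwise it is the least $z$ with $\mathbb E(v_i-z)^+=c_i$; in particular, $\sigma_i=\max\mathcal V_i$ when $c_i=0$. The *options* at any time are the unselected boxes and stopping. The *option value* is $\sigma_i$ for a closed box, $v_i$ for an open box, and $0$ for stopping. Choosing a box means opening it if it is closed and selecting it if it is open.

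### 2.2. Dual-based Adjustments and Tie-Breaking Rules

Define

$$\mathcal L(\pi;\lambda)=U(\pi)+\lambda\Delta(\pi),\qquad G(\lambda)=\max_\pi\mathcal L(\pi;\lambda).$$

Up to the constant $\lambda b$, $\mathcal L(\pi;\lambda)$ is the utility of $\pi$ in the *adjusted instance* $\mathcal I(\lambda)$, which has values $v_i-\lambda\theta_i^S$ and costs $c_i+\lambda\theta_i^I$. There are finitely many deterministic policies, so $G$ is a maximum of finitely many affine functions. It is bounded below by the utility of any feasible policy, and therefore has a minimizer $\lambda^*$. Tildes denote the values, costs and indices of $\mathcal I(\lambda^*)$.

**Definition 1 (Extreme Tie-Breaking Rules; AMN).** Put $(\alpha_i,\beta_i)=-(\theta_i^S,\theta_i^I)$ for the policy $\pi^+$, and $(\alpha_i,\beta_i)=(\theta_i^S,\theta_i^I)$ for the policy $\pi^-$. At each step, let $o$ be the largest option value in $\mathcal I(\lambda^*)$. The *candidates* are the options of value $o$ and the closed boxes with $\tilde c_i=0$. The policy chooses any candidate of highest *score*, where:

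- stopping scores $0$, and an open box scores $\alpha_i$;
- a closed box with $\tilde c_i<0$ scores $+\infty$;
- any other closed box scores

$$\begin{cases}\alpha_i+\beta_i/\mathbb P(\tilde v_i>o)&\text{if }\beta_i\ge0\quad(+\infty\text{ if the probability is }0),\\[2pt] \alpha_i+\beta_i/\mathbb P(\tilde v_i\ge o)&\text{if }\beta_i<0\quad(-\infty\text{ if the probability is }0).\end{cases}\tag{1}$$

**Algorithm 1 (RDIP; AMN).** Let $\Delta^\pm=\Delta(\pi^\pm)$. If both slacks are zero, run $\pi^-$. Otherwise,

$$\text{run }\pi^-\text{ with probability }\frac{\Delta^+}{\Delta^+-\Delta^-},\text{ and run }\pi^+\text{ otherwise.}\tag{2}$$

### 2.3. Optimality for the Constrained Problem

#### 2.3.1. The unconstrained problem

Call a policy *greedy* for an instance if it first opens all boxes of cost at most $0$ and afterwards always chooses an option of largest value. Ties may be broken arbitrarily.

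Let $\operatorname{top}_\ell(\kappa)$ be the largest sum of at most $\ell$ entries of a vector $\kappa$. Entry $i$ is either used or not, so for $\ell\ge1$,

$$\operatorname{top}_\ell(\kappa)=\operatorname{top}_{\ell-1}(\kappa_{-i})+\max(\kappa_i,Z).\tag{3}$$

Here $Z$ is the $\ell$-th largest positive entry of $\kappa_{-i}$, or $0$ if there is no such entry.

**Lemma 1 (Greedy Policies).** *In any instance, every greedy policy maximizes utility.*

*Proof.* Opening the boxes of nonpositive cost at the outset never hurts, so assume they are open. Let $\kappa_j=v_j$ for an open unselected box and $\kappa_j=\min(v_j,\sigma_j)$ for a closed one. With $\ell$ selections left, let $\Phi=\mathbb E\operatorname{top}_\ell(\kappa)$, the expectation being over the closed boxes. Set $\Phi=0$ once the search ends. By (3):

- Opening $i$ raises $\Phi$ in expectation by $\mathbb E(v_i-\max(\sigma_i,Z))^+\le c_i$, with equality if $Z\le\sigma_i$.
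- Selecting $i$ lowers $\Phi$ by $\mathbb E\max(v_i,Z)\ge v_i$, with equality if $Z\le v_i$.
- Stopping lowers $\Phi$ by $\Phi\ge0$, with equality if all $\kappa_j\le0$.

Summing over the moves, no policy earns more than the initial $\Phi$. Each $\kappa_j$ is at most the option value of box $j$, so every move of a greedy policy gives equality. ∎

#### 2.3.2. Scores are slopes

Suppose $c_i\ge0$. For any $W\subseteq\mathcal V_i$, viewed as the event $v_i\in W$,

$$\mathbb E[(v_i-\sigma_i)\mathbf 1_W]\le\mathbb E(v_i-\sigma_i)^+=c_i.$$

Equality holds exactly when $\{v_i>\sigma_i\}\subseteq W\subseteq\{v_i\ge\sigma_i\}$. Call a nonempty $W$ of this kind *tight*. Since $\{v_i\ge\sigma_i\}$ is nonempty, rearranging gives the ratio form of the index:

$$\sigma_i=\max_{\emptyset\ne W\subseteq\mathcal V_i}\frac{\mathbb E[v_i\mathbf 1_W]-c_i}{\mathbb P(W)},\qquad\text{attained exactly at the tight sets.}\tag{4}$$

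**Lemma 2 (Extreme Rules Are Greedy).** *For all sufficiently small $\varepsilon>0$, the policy $\pi^\pm$ is greedy for $\mathcal I(\lambda^*\pm\varepsilon)$.*

*Proof.* This instance has values $\tilde v_i+\varepsilon\alpha_i$ and costs $\tilde c_i-\varepsilon\beta_i$. Call a closed box *free* if $\tilde c_i<0$, or if $\tilde c_i=0$ and $\beta_i\ge0$. For small $\varepsilon>0$, these are exactly the closed boxes of cost at most $0$. By (4), every other closed box has index

$$\max_{W\neq\emptyset}\left\{\frac{\mathbb E[\tilde v_i\mathbf 1_W]-\tilde c_i}{\mathbb P(W)}+\varepsilon\Big(\alpha_i+\frac{\beta_i}{\mathbb P(W)}\Big)\right\}=\tilde\sigma_i+\varepsilon\max_{W\text{ tight}}\Big(\alpha_i+\frac{\beta_i}{\mathbb P(W)}\Big)\tag{5}$$

for small $\varepsilon$, where tightness refers to $\mathcal I(\lambda^*)$.

If $\beta_i<0$, the best tight set is the largest one, $\{\tilde v_i\ge\tilde\sigma_i\}$. If $\beta_i\ge0$, it is the smallest one, $\{\tilde v_i>\tilde\sigma_i\}$, which is nonempty because then $\tilde c_i>0$. So whenever $\tilde\sigma_i=o$, the slope in (5) is the score (1). The option values of open boxes and of stopping also have slopes equal to their scores.

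The remaining candidates have infinite scores. A closed box with $\tilde c_i=0$ has $\tilde v_i\le\tilde\sigma_i\le o$. Hence free boxes, which are always candidates, score $+\infty$, and non-free candidates with $\tilde\sigma_i<o$ score $-\infty$.

Thus $\pi^\pm$ opens the free boxes first and then maximizes the pair (option value, slope) lexicographically. Only finitely many such pairs occur over all histories. For small $\varepsilon$ it therefore maximizes the option value in $\mathcal I(\lambda^*\pm\varepsilon)$. ∎

#### 2.3.3. Randomized tie-breaking

**Theorem 1 (Optimal Constrained Policy; AMN, Theorem 1).** *RDIP is well defined, has zero slack, and maximizes utility among all policies with zero slack.*

*Proof.* By Lemmas 1 and 2, $G(\lambda^*\pm\varepsilon)=\mathcal L(\pi^\pm;\lambda^*\pm\varepsilon)$ for all small $\varepsilon>0$. Letting $\varepsilon\to0$ gives $\mathcal L(\pi^\pm;\lambda^*)=G(\lambda^*)$. Since $\lambda^*$ minimizes $G$,

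$$0\le G(\lambda^*\pm\varepsilon)-G(\lambda^*)=\pm\varepsilon\Delta^\pm .$$

So $\Delta^+\ge0\ge\Delta^-$, and RDIP is a valid lottery $\hat\pi$ with $\Delta(\hat\pi)=0$. Every $\pi$ with zero slack then satisfies

$$U(\pi)=\mathcal L(\pi;\lambda^*)\le G(\lambda^*)=\mathcal L(\hat\pi;\lambda^*)=U(\hat\pi).\qquad∎$$

**Remark 1 (Inequality Constraint).** For the constraint $\Delta\ge0$, minimize $G$ over $\lambda\ge0$. If $\lambda^*>0$, the same proof applies with $U(\pi)\le\mathcal L(\pi;\lambda^*)$. If $\lambda^*=0$, it shows that $\pi^+$ alone is feasible and optimal.

### 2.4. Extensions

**Value-specific constraints.** AMN also allow $\theta_i^S$ and $\theta_i^I$ to depend on $v_i$, and give refined scores for that case. These scores are again the slopes in (5), so Theorem 1 carries over (Appendix B).

**Computation and multiple affine constraints.** RDIP can be computed exactly in polynomial time. So can an optimal lottery over at most $m+1$ index policies when there are $m$ affine constraints. These two computational statements, unlike Theorem 1, use the ellipsoid method (Appendix D).

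## 3. Markovian Search with General Ex-Ante Constraints

### 3.1. Setting and Notation

Each alternative is now a finite absorbing Markov chain started at a nonterminal state. The chains are independent, have $d$ states in total, and have transition probabilities $P(s,s')$. At each step a policy advances one unabsorbed chain or stops. The search also ends once $k$ chains are absorbed.

The reward $R(s)$ is collected on leaving a nonterminal state $s$, or on entering a terminal state $s$. Let $p_\pi(s)$ be the expected number of times this happens, so that $\pi$ earns $R\cdot p_\pi$. As in AMN, $\|R\|_\infty\le1$ and every $p_\pi$ lies in a box $[0,H]^d$.

The constraints are $F_j(p_\pi)\le0$ for $j=1,\dots,m$. Each $F_j$ is convex, possibly affine, with subgradients of sup-norm at most $\Gamma$ on the box. AMN's assumptions imply such a bound. We assume that values and subgradients of the $F_j$ can be evaluated and that the problem is feasible. Let $\mathrm{OPT}$ be its optimal value.

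### 3.2. Index Policies for Arbitrary Rewards

A *priority rule* is given by an ordered list of some of the nonterminal states. It advances the chain whose current state comes first in the list, and stops if no current state is listed.

**Lemma 3 (Unconstrained Problem).** *For every reward vector in $\mathbb R^d$, the priority rule that lists the states of positive Gittins index in decreasing order of index is optimal. For rational data this rule, and the vector $p_\pi$ of any priority rule, can be computed in polynomial time.*

Appendix C defines the index and proves the lemma by the argument of Lemma 1.

### 3.3. A Near-optimal, Near-feasible Policy

Merge the constraints into $F=\max(0,F_1,\dots,F_m)$. Let $g(x)=0$ if $F(x)=0$, and otherwise let $g(x)$ be a subgradient of a largest $F_j$ at $x$. Then $g(x)$ is a subgradient of $F$. Given $\varepsilon,\delta>0$, put

$$K=[0,H]^d\times[-\Gamma,\Gamma]^d,\quad D^2=d(H^2+4\Gamma^2),\quad M=\frac{dH+\varepsilon}{\delta},\quad T=\Big\lceil\frac{M^2D^4}{\varepsilon^2}\Big\rceil .$$

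The algorithm maintains a target visit vector $x_t$ and a price vector $y_t$.

**Algorithm 2.** Start from $(x_1,y_1)=(0,0)$. For $t=1,\dots,T$:

1. Let $\pi_t$ be the index policy for the rewards $R-My_t$, and let $p_t=p_{\pi_t}$.
2. Set $h_t=(g(x_t)-y_t,\;x_t-p_t)$.
3. Let $(x_{t+1},y_{t+1})$ be $(x_t,y_t)-h_t/\sqrt T$, clipped coordinatewise to $K$.

Output the uniform lottery over $\pi_1,\dots,\pi_T$. Its visit vector is $\bar p=\frac1T\sum_tp_t$.

**Theorem 2 (Approximate Feasibility and Optimality).** *After $T=O(\varepsilon^{-2}\delta^{-2})$ applications of Lemma 3, Algorithm 2 achieves $R\cdot\bar p\ge\mathrm{OPT}-\varepsilon$ and $F_j(\bar p)\le\delta$ for all $j$.*

*Proof.* Let $p^*$ be the visit vector of any feasible policy, so $F(p^*)=0$. Put $\bar g=g(\bar p)$, $w_t=(x_t,y_t)$ and $w=(p^*,\bar g)\in K$. Both $\|h_t\|_2$ and the diameter of $K$ are at most $D$. Clipping does not increase the distance to $w$, so

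$$\|w_{t+1}-w\|_2^2\le\|w_t-w\|_2^2-\tfrac{2}{\sqrt T}\,h_t\cdot(w_t-w)+\tfrac{D^2}{T}.$$

Summing over $t$ gives $\frac1T\sum_th_t\cdot(w_t-w)\le D^2/\sqrt T\le\varepsilon/M$. On the other hand,

$$\begin{aligned}h_t\cdot(w_t-w)&=g(x_t)\cdot(x_t-p^*)+\bar g\cdot(p_t-x_t)+y_t\cdot(p^*-p_t)\\&\ge F(\bar p)+\bar g\cdot(p_t-\bar p)+R\cdot(p^*-p_t)/M.\end{aligned}$$

Here we used $g(x_t)\cdot(x_t-p^*)\ge F(x_t)\ge F(\bar p)+\bar g\cdot(x_t-\bar p)$ and the optimality of $\pi_t$ for $R-My_t$. Averaging over $t$ removes the middle term and leaves

$$M\,F(\bar p)+R\cdot(p^*-\bar p)\le\varepsilon .$$

Since $F\ge0$, we get $R\cdot\bar p\ge R\cdot p^*-\varepsilon$. Since $R\cdot(\bar p-p^*)\le dH$, we get $F(\bar p)\le\delta$. ∎

## 4. Conclusion and Future Directions

Once the index is written as a maximum of ratios, AMN's tie-breaking scores are visibly its slopes, and their main theorem follows in a few lines. For convex constraints we replaced their two-layer algorithm rather than reanalyzing it. It would be interesting to find an equally explicit exact policy for several affine constraints, where our computation still relies on the ellipsoid method.

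## Appendix A. Further Related Work

**Constrained search.** Theorem 1, the scores and the idea of perturbing $\lambda^*$ are due to AMN, whose proof is the only earlier one we know. Randomizing between two Lagrangian-optimal policies goes back at least to Beutler and Ross (1985). Xie et al. (2024) show that a suitable multiplier and tie-breaking rule exist for Pandora's box with an expected budget. Denardo, Feinberg and Rothblum (2013) solve linearly constrained bandit problems by column generation, and Appendix D uses a linear program of the same kind.

**Index theorems.** Lemma 1 is due to Weitzman (1979) and, for several selections, to Kleinberg, Waggoner and Weyl (2016) and Singla (2018). Choi (2026) gives another recent proof. Ours combines Whittle's (1980) verification of an explicit value function with the capped values of Kleinberg et al. Formula (4) is the classical ratio form of the index of Gittins (1979); our contribution is its use in Lemma 2.

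For Lemma 3, see Gupta et al. (2019) and Scully and Terenin (2025). The variables $\kappa_s$ in Appendix C are the surrogate values of that literature (see also Chawla et al. 2024), and computing indices by linear programming follows Chen and Katehakis (1986). We claim no novelty for Lemmas 1 and 3 and prove them to be self-contained.

**Projection-free optimization.** Algorithm 2 and its analysis adapt the variable splitting of Asgari and Neely (2022), who also treat functional constraints (2023). The telescoping step is the regret bound of Zinkevich (2003).

## Appendix B. Value-specific Constraints

Let $\theta_i^S$ and $\theta_i^I$ be functions of $v_i$. Since $I_i$ is independent of $v_i$, we may replace $\theta_i^I$ by its mean. Thus $\beta_i$ is still a constant, while $\alpha_i$ is a function of $v_i$.

AMN's refined rule keeps the infinite scores of Definition 1. It replaces the finite scores in (1) by the maximum of

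$$\rho(W)=\frac{\mathbb E[\alpha_i\mathbf 1_W]+\beta_i}{\mathbb P(W)}$$

over the nonempty *prefix sets*. A prefix set consists of $\{\tilde v_i>o\}$ and an initial segment of the outcomes with $\tilde v_i=o$, sorted by decreasing $\alpha_i$.

Lemma 1 and (4) are unchanged when the adjusted value is a function of the observed outcome. The slope in (5) becomes $s=\max_{W\text{ tight}}\rho(W)$. So we need only check that, for a non-free box with $\tilde\sigma_i=o$, a prefix set attains $s$.

The prefix set $W'=\{\tilde v_i>o\}\cup\{\tilde v_i=o,\ \alpha_i\ge s\}$ makes $\mathbb E[(\alpha_i-s)\mathbf 1_W]$ at least as large as any tight set does. Hence

$$\mathbb E[(\alpha_i-s)\mathbf 1_{W'}]+\beta_i\ge0 .$$

If $W'$ were empty, we would have $\beta_i\ge0$ and $\tilde c_i=\mathbb E(\tilde v_i-o)^+=0$, so the box would be free. Therefore $W'$ is tight and $\rho(W')=s$. Lemma 2 and Theorem 1 follow as before. ∎

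## Appendix C. Proof of Lemma 3

**One chain.** For a nonterminal state $s$, let $r(s)=R(s)+\sum_{s'\text{ terminal}}P(s,s')R(s')$. Let $\psi(s,z)$ be the value of playing this chain alone from $s$, with the right to retire before absorption for a payment $z\ge0$. Set $\psi=0$ at terminal states. Then

$$\psi(s,z)=\max\Big\{z,\;r(s)+\sum_{s'}P(s,s')\psi(s',z)\Big\}.\tag{6}$$

We use two standard facts about stopping a finite absorbing chain (Bertsekas and Tsitsiklis 1991). The value is attained by retiring on a fixed set of states. It is also the least function that vanishes at terminal states and satisfies (6) with "$\ge$".

By the first fact, $\psi(s,\cdot)$ is a maximum of finitely many affine functions with slopes in $[0,1]$, one of which is $z$. Its right derivative is therefore the distribution function of a finitely supported variable $\kappa_s\ge0$. Integrating,

$$\psi(s,z)=f(s)+\mathbb E\max(\kappa_s,z)$$

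for a constant $f(s)$, and taking $z$ large shows $f(s)\ge0$.

Define the index $\sigma(s)=\min\{z\ge0:\psi(s,z)=z\}$, with $\min\emptyset=\infty$. It has three properties.

- **(a)** If $\sigma(s)<\infty$, then $f(s)=0$ and $\kappa_s\le\sigma(s)$.
- **(b)** If $\sigma(s)>0$, the second term of (6) attains the maximum for every finite $z\le\sigma(s)$. At the endpoint this follows by continuity.
- **(c)** If $\sigma(s)=\infty$, the chain cannot be absorbed in one step from $s$. Indeed, by (b), comparing slopes in (6) for large $z$ gives $\sum_{s'\text{ nonterminal}}P(s,s')=1$.

**Optimality.** Suppose the unabsorbed chains are at states $s_j$ and $\ell$ selections remain. Draw the $\kappa_{s_j}$ independently and put

$$\Phi=\sum_jf(s_j)+\mathbb E\operatorname{top}_\ell\big((\kappa_{s_j})_j\big)\ \ge 0 .$$

For $\ell\ge1$, identity (3) gives $\Phi=B+\mathbb E\psi(s_i,Z)$, where $B$ and $Z$ involve only $\ell$ and the other chains. If chain $i$ moves to $s'$, the new potential is $B+\mathbb E\psi(s',Z)$. This holds also when $s'$ is terminal, since then $\ell$ drops by one.

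By (6), the expected reward of a move is thus at most the expected decrease in $\Phi$. The potential is bounded and the number of moves has finite mean, so no policy earns more than the initial $\Phi$.

The index policy advances a chain of largest positive index. Then $Z\le\sigma(s_i)$ by (a), and the move gives equality by (b). It remains to see that this policy ends with $\Phi=0$. If it stops because all indices are $0$, this follows from (a). If it exhausts the capacity, its last move had finite index by (c). All remaining indices are then finite, so every $f(s_j)=0$, and $\ell=0$.

**Computation.** By the second standard fact, $\sigma(s)$ is the least $z\ge0$ for which some $u$ vanishes at terminal states, satisfies (6) with "$\ge$", and has $u(s)=z$. This is a linear program, and it is infeasible exactly when $\sigma(s)=\infty$.

A priority rule with list $e_1,e_2,\dots$ runs in rounds. In round $h$, if capacity remains and the chain $i$ containing $e_h$ is at $e_h$, that chain is advanced until it leaves $\{e_1,\dots,e_h\}$. Let $X_j$ be the first state of chain $j$'s trajectory outside $\{e_1,\dots,e_{h-1}\}$. By induction, at the start of round $h$ either the capacity is exhausted or every chain $j$ is at $X_j$.

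Round $h$ is therefore played exactly when $X_i=e_h$ and fewer than $k$ of the other $X_j$ are terminal. The $X_j$ are independent and their laws solve linear systems, so a convolution gives this probability. One more linear system gives the expected visits during the round. Summing over the rounds yields $p_\pi$. ∎

## Appendix D. Exact Computation with Affine Constraints

We use the following result of Grötschel, Lovász and Schrijver (1988, §§6.4–6.5). Suppose a rational linear program has a finite optimum, inequalities of polynomial encoding length, and a polynomial-time routine that finds a violated inequality whenever there is one. Then an optimal solution, and a basic optimal dual solution supported on inequalities returned by the routine, can be found in polynomial time.

Given $m$ feasible constraints of the form $\theta_j\cdot p\le b_j$ or $\theta_j\cdot p=b_j$, consider

$$\min_{t,\lambda}\ t+\lambda\cdot b\quad\text{subject to}\quad t\ge\Big(R-\sum_j\lambda_j\theta_j\Big)\cdot p_\pi\ \text{ for every priority rule }\pi,$$

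with $\lambda_j\ge0$ for the inequality constraints. Lemma 3 supplies the required routine.

The dual program asks for the best feasible lottery over priority rules. Such lotteries achieve every attainable visit vector, because priority rules maximize every linear function of it. A basic optimal dual solution is therefore an exactly feasible, optimal lottery over at most $m+1$ dual-adjusted index policies.

A Pandora box is the chain "closed → open with value $v$ → selected", so the case $m=1$ computes $\lambda^*$. If equal scores are resolved in a fixed order, the proof of Lemma 2 shows that $\pi^\pm$ are priority rules. Lemma 3 then computes $\Delta^\pm$, and hence RDIP. ∎
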